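# Convergent bounds to the surface energy of stress-driven discommensurate structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous upper and lower bounds to the surface energy of a reconstructed crystal are obtained from a single cell of $L\times L$ surface sites. The lower bound covers domains of any size and walls of any chemistry, and it includes the long-range elastic response of a semi-infinite substrate. No experimental input is needed. The bounds differ by at most a constant times $1/L$, and this rate is optimal for the class of energies considered. For elastically coupled lattice gases the same accuracy is obtained for the free energy at every temperature.

---

This paper shows how the surface energy of a discommensurate reconstruction can be enclosed between two bounds that are computed in one finite cell and converge as the cell grows, uniformly in the size and arrangement of the domains. The work is analytic. It applies to a given atomistic energy function, and no new calculation for a particular material is reported.

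A stressed overlayer can lower its energy by breaking into domains within which its lattice constant relaxes. The gain has to pay for the domain walls and for the shear between layer and substrate. Artacho and Zegenhagen [1] bracketed the resulting energy for Si(111):Ga and Ge(111):Ga. Their lower bound comes from a uniformly strained commensurate slab, with walls and shear left out. Their upper bound comes from the absence of the unstrained parent phase in experiment. Using further information on the observed phases, they reached $\pm0.18$ eV per surface cell.

That method has three limitations. (a) It needs measured coverages and stabilities. (b) It takes the wall energy to be positive, although walls may themselves drive a reconstruction, as proposed for Si(111)-$7\times7$ [2]. (c) Its margins cannot be narrowed by computing more.

Very large cells can now be treated with machine-learned potentials [3] or resummed long-range couplings [4], but a search through periodic structures gives only upper bounds. Rigorous lower bounds go back to Anderson's cluster argument [5]. Huang *et al.* [6] developed convergent ones for lattice models with interactions of finite range. Convergence rates are known for supercells containing a localized defect [7] and for two continuum models of screened charges: $1/L$ for volume charges [8] and $L^{-1/2}$ for surface charges [9].

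None of these results covers a reconstruction coupled to an elastic substrate. Surface stresses interact through the substrate with the inverse cube of the distance, and the edge of a stressed patch of size $L$ releases an energy of order $L\ln L$ [10]. Estimating the severed interactions by their absolute values therefore leaves an error of order $(\ln L)/L$ per site. We use the averaging idea of Refs. [5,6], but keep the substrate periodic and leave only the chemistry free at the cell edges. Mechanical stability then fixes the sign of the logarithmic term, and it drops out of the bounds.

We label the surface cells by $x\in\mathbb Z^2$ and the substrate atoms beneath cell $x$ by $n=0,1,\dots$ in order of depth. Their displacements are $u_{x,n}$, and $\nabla u$ denotes the differences
$$u_{x+e_1,n}-u_{x,n},\qquad u_{x+e_2,n}-u_{x,n},\qquad u_{x,n+1}-u_{x,n}.$$
All higher atoms belong to the surface region, which may be several layers thick. A variable $s_x$ records their number, species and positions in cell $x$, relative to the top substrate atom. Walls, stacking faults and floating layers are particular choices of $s$. For a sample of $N\times N$ cells with periodic boundary conditions, the energy per cell is
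$$\mathcal E(s,u)=\frac1{N^2}\Big[Q(u)+\sum_x g_x(s,\xi_x)\Big].\tag{1}$$
Substrate atoms are referred to their bulk energy and adsorbate atoms to a chemical potential $\mu$. The site energy $g_x$ is the same function of the surroundings of every $x$. The local strain $\xi_x$ lists the quantities $(n+1)^{-5/4}(\nabla u)_{x+y,n}$ for all $n$ and $|y_1|,|y_2|\le r$, and carries the Euclidean norm.

Let $\Lambda$ be a block of $L\times L$ cells. We make three assumptions.

(i) The form $Q(u)=\frac12\langle\nabla u,\Phi\nabla u\rangle$ has bounded, finite-range, laterally invariant coefficients. The substrate is stable: $Q(u)\ge\frac c2\|\nabla u\|^2$ for laterally periodic $u$, with $c>0$.

(ii) The function $g_x(s,\xi)$ is concave in $\xi$, with slope at most $t$ in norm, and $g_x(s,0)$ is bounded below.

(iii) Any $s$ can be replaced by an $L$-periodic $s'$ such that $\sum_{x\in\Lambda}g_x$ rises by at most $JL$, whatever the strains.

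No symmetry, elastic isotropy or sign of the wall energy is assumed. If $g_x$ depends on $s$ only within a distance $r$, and varies with $s$ by at most $J_0$, then repeating the block gives (iii) with $J=4rJ_0$.

Assumption (ii) allows anharmonicity at every depth. Take a finite-range potential with bounded derivatives up to third order, and consider strains below $A/(n+1)$ at depth $n$, which is the decay produced by a line force. The anharmonic remainder then has gradient $O(n^{-2})$ and curvature $O(n^{-1})$. Cut it off smoothly outside this range of strains, treating the $s$-dependent terms at the top in the same way. Subtract a convex function that is quadratic on the support of the cutoff, with sufficient curvature $O(n^{-1})$, and grows linearly beyond it. Add the same quadratic to $Q$. The energy of every structure in the stated range is unchanged, and (ii) holds because $\sum_n n^{5/2}n^{-4}$ converges.

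The surface energy $\mathcal E_s$ is the infimum of Eq. (1) over all $N$, $s$ and $u$. Since $N$ is arbitrary and no order is imposed within the sample, non-periodic structures are included in the usual Born–von Kármán sense. The infimum at $N=L$ is an upper bound, which we call $\mathcal E_L^{up}$.

The lower bound needs one number from the lattice dynamics of the substrate. For force dipoles $\tau_x=\sum_k\hat\tau(k)e^{ik\cdot x}$ of any period $N$, the standard elimination of the harmonic displacements [11] gives
$$\inf_u\frac1{N^2}\Big[Q(u)-\sum_x\tau_x\cdot\xi_x\Big]=-\frac12\sum_k\hat\tau(k)^\dagger\omega(k)\hat\tau(k).\tag{2}$$
This defines the compliance $\omega(k)$. We interpolate it from the $L^2$ wave vectors $k'$ of the block:
$$\omega_L(k)=\sum_{k'}F(k_1'-k_1)F(k_2'-k_2)\,\omega(k'),\qquad F(q)=\frac{\sin^2(Lq/2)}{L^2\sin^2(q/2)}.\tag{3}$$
The weights are non-negative and add up to one. Let $\Delta_L$ be the smallest non-negative number such that, as quadratic forms,
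$$\omega(k)\le\omega_L(k)+\Delta_L\quad\text{for all }k.\tag{4}$$
We define
$$\mathcal E_L^{low}=\inf_{s,u,\eta}\frac1{L^2}\Big\{Q(u)+\sum_{x\in\Lambda}\Big[g_x(s,\xi_x+\eta_x)+\frac{|\eta_x|^2}{2\Delta_L}\Big]\Big\}.\tag{5}$$
Here $u$ is $L$-periodic but $s$ is unrestricted, so the cells bordering $\Lambda$ need not repeat those on the opposite side. If $\Delta_L=0$ we set $\eta=0$.

The fictitious strain $\eta_x$ plays the part of the uniform strain of Ref. [1]. It may now vary from site to site, and it has a price that grows with $L$. The walls and the shear remain inside the minimization.

*Under assumptions (i)–(iii), for every $L$,*
$$\mathcal E_L^{low}\le\mathcal E_s\le\mathcal E_L^{up},\qquad
\mathcal E_L^{up}-\mathcal E_L^{low}\le\frac JL+\frac{\Delta_Lt^2}{2},\qquad \Delta_L\le\frac KL,\tag{6}$$
*where $K$ depends only on $\Phi$ and $r$.*

We first prove the lower bound. Take any structure $(s,u)$ on a sample of any size $N$. By concavity, each site energy lies below a tangent plane,
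$$g_x(s,\xi)\le\phi_x-\tau_x\cdot\xi\quad\text{for all }\xi,$$
with equality at the actual strain $\xi_x$. Choose $\phi$ and $\tau$ to be $N$-periodic, and let $\bar\phi$ be the mean of $\phi_x$. Equation (2) gives
$$\mathcal E(s,u)\ge\bar\phi-\frac12\sum_k\hat\tau(k)^\dagger\omega(k)\hat\tau(k).\tag{7}$$

Now shift $s$ by a lattice vector $y$ and use it as a trial state in Eq. (5). Replace the site energies by their tangent planes and minimize over $\eta$ and over $L$-periodic displacements. This gives
$$\mathcal E_L^{low}\le\frac1{L^2}\sum_{x\in\Lambda}\Big[\phi_{x+y}-\frac{\Delta_L}2|\tau_{x+y}|^2\Big]-\frac12\sum_{k'}\hat\tau^y(k')^\dagger\omega(k')\hat\tau^y(k'),$$
where
$$\hat\tau^y(k')=\sum_k\hat\tau(k)\,e^{ik\cdot y}\,\frac1{L^2}\sum_{x\in\Lambda}e^{i(k-k')\cdot x}.$$
Averaging over the $N^2$ values of $y$ removes all cross terms between different $k$. The squared modulus of the last factor is the weight in Eq. (3). With Parseval's identity we obtain
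$$\mathcal E_L^{low}\le\bar\phi-\frac12\sum_k\hat\tau(k)^\dagger\big[\omega_L(k)+\Delta_L\big]\hat\tau(k).\tag{8}$$
By Eqs. (4) and (7), the right side is at most $\mathcal E(s,u)$. Hence $\mathcal E_L^{low}\le\mathcal E_s$.

The distance to the upper bound follows from the slope condition in (ii), which gives
$$g_x(s,\xi+\eta)+\frac{|\eta|^2}{2\Delta_L}\ge g_x(s,\xi)-\frac{\Delta_Lt^2}2 .$$
Starting from any trial state of Eq. (5), we can thus remove $\eta$ at a cost of at most $\Delta_Lt^2/2$ per cell. We then make $s$ periodic at a cost of at most $J/L$. The result is a trial state for $\mathcal E_L^{up}$, which proves the middle statement of Eq. (6).

It remains to bound $\Delta_L$. Equation (3) is the trigonometric form of Hermite–Fejér interpolation [12]. Its error for a function with a $|k|$ cusp is in general of order $(\ln L)/L$, but we need only one sign of that error. We show that the singular part of $\omega$ is non-negative and obeys a one-sided curvature bound. Below, $C$ denotes constants that depend only on $\Phi$ and $r$.

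For a wave $u_{x,n}=v_ne^{ik\cdot x}$, write $d_j=e^{ik_j}-1$, $\delta v_n=v_{n+1}-v_n$ and $\nabla_kv=(d_1v,d_2v,\delta v)$. Then
$$\|\nabla_kv\|^2=\lambda^2\|v\|^2+\|\delta v\|^2,\qquad\lambda^2=|d_1|^2+|d_2|^2\le8,$$
where $\|\cdot\|$ is the $\ell^2$ norm in $n$. For a fixed unit vector $a$, Eq. (2) reads
$$a^\dagger\omega(k)a=\sup_vP_k(v),\qquad P_k(v)=2\,\mathrm{Re}\langle b_k,\nabla_kv\rangle-\langle\nabla_kv,\Phi_k\nabla_kv\rangle .$$
Here $b_k$ is the column of forces produced by the dipole $a$. Both $b_k$ and $\Phi_k$ are trigonometric polynomials of fixed degree in $k$, and $\Phi_k$ is banded in $n$. The weights in $\xi$ and the Cauchy–Schwarz inequality give $\sum_n(n+1)^{1/2}|b_n|\le C$ for each coefficient $b$ of $b_k$.

At $k=0$ the maximizer $v^0$ is found by solving for $\delta v^0$ with a banded matrix that is bounded above and, by (i), bounded below by $c$. The entries of the inverse of such a matrix decay exponentially away from the diagonal [13]. Therefore $\sum_n(n+1)^{1/2}|\delta v^0_n|\le C$. Fixing the free constant by $v^0_n=-\sum_{m\ge n}\delta v_m^0$, we also have $\|v^0\|\le C$.

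For general $k$, put $v=v^0+w$. Then
$$a^\dagger\omega(k)a=p(k)+R(k),\qquad p(k)=P_k(v^0),\qquad R(k)=\sup_wS_k(w),\tag{9}$$
with
$$S_k(w)=2\,\mathrm{Re}\big[\ell_k(w)+\langle z_k,\nabla_kw\rangle\big]-\langle\nabla_kw,\Phi_k\nabla_kw\rangle,$$
$$\ell_k(w)=\big\langle b_k-\Phi_k(0,0,\delta v^0),\nabla_kw\big\rangle,\qquad z_k=-\Phi_k(d_1v^0,d_2v^0,0).$$
The function $p$ is a trigonometric polynomial with bounded coefficients. The choice $w=0$ shows that $R\ge0$, and $R(0)=0$ because $v^0$ is the maximizer there.

The function $\ell_k(w)$ is a trigonometric polynomial with coefficients bounded by $C\|w\|_\infty$. It vanishes at $k=0$ by the stationarity of $v^0$, so $|\ell_k(w)|\le C\lambda\|w\|_\infty$. We also have $\|z_k\|\le C\lambda$, and the $k$ derivatives of $z_k$ have bounded norm. For $k\ne0$,
$$\|w\|_\infty^2\le2\|w\|\,\|\delta w\|\le\|\nabla_kw\|^2/\lambda .$$
The linear part of $S_k$ is therefore at most $C\lambda^{1/2}\|\nabla_kw\|$. Stability now gives, for the maximizing $w$,
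$$\|\nabla_kw\|\le C\lambda^{1/2},\qquad\|w\|\le C\lambda^{-1/2},\qquad\|w\|_\infty\le C,\qquad 0\le R(k)\le C\lambda .\tag{10}$$

Keep this $w$ fixed and vary the wave vector. The derivative $\beta$ of $S_{k+qe_1}(w)$ at $q=0$ obeys
$$|\beta|\le C\big(\|w\|_\infty+\|\nabla_kw\|+\lambda\|w\|+\|w\|\,\|\nabla_kw\|+\|\nabla_kw\|^2\big)\le C .$$
The second derivative at any $q$ is at most $C(\|w\|_\infty+\|w\|+\|w\|^2)\le C/\lambda$ in modulus. Since $R(k+qe_1)$ is at least $S_{k+qe_1}(w)$ and is also non-negative, we have
$$R(k+qe_1)-R(k)\ge\begin{cases}\beta\sin q-Cq^2/\lambda, & |q|\le\lambda,\\ -C\lambda, & \lambda<|q|\le\pi.\end{cases}\tag{11}$$
Replacing $q$ by $\sin q$ in the linear term has only changed $C$. In the same way, $p(k+qe_1)-p(k)\ge\beta'\sin q-Cq^2$ for all $|q|\le\pi$, with $|\beta'|\le C$.

Consider now any probability weights $W(q)$ on $(-\pi,\pi]$ that satisfy, for $\rho=\lambda$ and $\rho=\pi$,
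$$\Big|\sum_{|q|\le\rho}W\sin q\Big|\le\frac CL,\qquad\sum_{|q|\le\rho}Wq^2\le\frac{C\rho}L,\qquad\sum_{|q|>\lambda}W\le\frac C{\lambda L}.\tag{12}$$
Averaging the preceding inequalities gives
$$\sum_qW(q)\,\omega(k+qe_1)\ge\omega(k)-\frac CL .\tag{13}$$
At $k=0$ only the conditions with $\rho=\pi$ are needed, since $R\ge0=R(0)$.

The weights in Eq. (3) satisfy Eq. (12). There $q$ runs over the $L$ points of $(-\pi,\pi]$ for which $k_1+q$ is a multiple of $2\pi/L$. If $q=0$ is among them, it carries all the weight. Otherwise
$$F(q)=\frac{\sigma}{L^2\sin^2(q/2)}\le\frac{\pi^2\sigma}{L^2q^2},\qquad\sigma=\sin^2(Lk_1/2)\le\min(1,L\lambda/2).$$
The terms $F(q)\sin q=2\sigma L^{-2}\cot(q/2)$, ordered by $|q|$, alternate in sign and do not increase in size. Every partial sum is thus bounded by the first term, which is at most $\pi/L$. This is the first condition. For the second, each point contributes at most $\pi^2\sigma/L^2$, and there are at most $1+\rho L/\pi$ points with $|q|\le\rho$. The third follows from $\sum_{|q|>\lambda}q^{-2}\le2/\lambda^2+L/(\pi\lambda)$.

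Equation (13) holds for every $k$, and equally in the direction $e_2$. Applying it in the two directions in turn gives $\omega_L\ge\omega-K/L$. This completes the proof of Eq. (6).

The rate cannot be improved under assumptions (i)–(iii). Consider a floating layer with an irrational misfit $\epsilon$ and sticky bonds, of the kind introduced in Ref. [14]. Let $s_x\in\mathbb R^2/\mathbb Z^2$ be its local registry, and let each bond with $s_{x+e_j}-s_x\ne\epsilon e_j$ cost $J_0$. Then $t=0$, $J=2J_0$ and $\mathcal E_s=\mathcal E_L^{low}=0$. Every row and column of a periodic block contains a broken bond, so $\mathcal E_L^{up}=2J_0/L$. The bound on the margin in Eq. (6) is attained for every $L$.

Other cell shapes do not help. If a structure has a period $(m_1,m_2)\neq0$ with $|m_j|\le L$, every lattice path spanning that period contains a broken bond. Averaging over translations of the path gives $|m_1|\rho_1+|m_2|\rho_2\ge1$ for the densities $\rho_j$ of broken bonds. The energy is therefore at least $J_0/L$.

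The stability diagram, which served as input in Ref. [1], is now a result of the calculation. When $s'$ is obtained by repeating the block, $J$ is independent of $\mu$. The convex hull of energy against coverage $\theta$ is
$$E_s(\theta)=\sup_\mu\big[\mathcal E_s(\mu)+\mu\theta\big].\tag{14}$$
It lies between the same transforms of $\mathcal E_L^{low}$ and $\mathcal E_L^{up}$, with the margin of Eq. (6) at every coverage. A proposed phase is unstable at $\mu$ if its energy exceeds $\mathcal E_L^{up}$, and no structure can undercut it by more than its distance from $\mathcal E_L^{low}$. The discommensuration energy of a stable phase, defined in Ref. [1] as the excess over the strained-slab value, is fixed to the same margin without any assumption about its sign. The lower bound may also be optimized by adding terms to $g_x$ that sum to zero on periodic samples, as in Ref. [6].

The argument extends to a temperature $T>0$ for elastically coupled lattice gases. Let $s_x$ take finitely many values, and let $g_x=\phi_x(s)-\tau(s_x)\cdot\xi_x$, with $\phi_x$ of finite range and $J=4rJ_0$. The Gaussian integral over $u$ yields the energy of Eq. (2) and a factor independent of $s$, which we omit. Let $f_N$ be the resulting free energy per cell. Then $f=\lim_Nf_N$ exists and, after enlarging $K$ if necessary,
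$$|f-f_L|\le\frac{J+Kt^2/2}{L}.\tag{15}$$

For one direction, take the Gibbs state of a sample with $N\ge L$, and use its marginal on $\Lambda$ as a trial state for $f_L$. The entropy per site of the marginal is at least that of the sample. This is Shearer's inequality [15]: if each variable belongs to $h$ sets of a family, the entropies of those sets add up to at least $h$ times the total entropy. The average leading to Eq. (8) shows that the elastic energy rises by at most $Kt^2/2L$, and the edges cost at most $J/L$. Thus $f_L\le f_N+(J+Kt^2/2)/L$. Letting first $N$ and then $L$ grow shows that the limit exists.

For the other direction, fill a sample of size $N=mL$ with independent blocks drawn from the Gibbs state of the $L\times L$ cell. The entropy per site and the uniform mean of $\tau$ are unchanged, and the edges again cost at most $J/L$. Fluctuations at different wave vectors of a block are uncorrelated, by translation invariance. Each is spread, in both directions, over shifts $q$ that are multiples of $2\pi/N$, with weights $W=F(q)/m$. These weights are even in $q$ and at most $\pi^2/(mL^2q^2)$, so they satisfy Eq. (12). By Eq. (13), the elastic energy rises by at most $Kt^2/2L$, which completes the proof of Eq. (15).

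The bounds have limits of their own. They refer to the energy function (1), so errors in the fitted potential are additional, and long-range electrostatic terms and dislocations below the surface region are not included. Equation (5) requires a global minimum or a certified lower estimate of it. A local relaxation is not enough, and the cost can grow exponentially with $L^2$. For an energy function describing Si(111):Ga or Ge(111):Ga, the guaranteed window is narrower than the $0.36$ eV of Ref. [1] once $L>(J+Kt^2/2)/(0.36\ \mathrm{eV})$. The constants and the minima have not been evaluated here for those systems.

In summary, a periodic substrate with free chemical edges and a penalized local strain gives a rigorous lower bound to the energy of every reconstruction. Together with the ordinary supercell energy, it determines the surface energy and the convex hull to order $1/L$, whatever the domain size and the chemistry of the walls. The long-range elastic interaction costs no logarithm, and the rate is the best that periodic cells can guarantee under the stated assumptions.

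---

[1] E. Artacho and J. Zegenhagen, arXiv:cond-mat/9509107 (1995).

[2] D. Vanderbilt, Phys. Rev. B **36**, 6209 (1987).

[3] P. Li and F. Ding, Sci. Adv. **8**, eabq2900 (2022).

[4] J. A. Koziol, A. Duft, G. Morigi, and K. P. Schmidt, arXiv:2212.02091.

[5] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[6] W. Huang, D. A. Kitchaev, S. Dacek, Z. Rong, A. Urban, S. Cao, C. Luo, and G. Ceder, Phys. Rev. B **94**, 134424 (2016); arXiv:1604.06722.

[7] J. Braun and C. Ortner, arXiv:1811.08741.

[8] G. Alberti, R. Choksi, and F. Otto, J. Amer. Math. Soc. **22**, 569 (2009).

[9] K. Bellova, A. Julia, and F. Otto, Rev. Mat. Iberoam. **38**, 783 (2022).

[10] V. I. Marchenko, JETP Lett. **33**, 381 (1981); O. L. Alerhand, D. Vanderbilt, R. D. Meade, and J. D. Joannopoulos, Phys. Rev. Lett. **61**, 1973 (1988).

[11] H. Kanzaki, J. Phys. Chem. Solids **2**, 24 (1957); A. G. Khachaturyan, *Theory of Structural Transformations in Solids* (Wiley, New York, 1983).

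[12] A. Zygmund, *Trigonometric Series*, 2nd ed. (Cambridge University Press, 1959), Vol. II, Chap. X.

[13] S. Demko, W. F. Moss, and P. W. Smith, Math. Comp. **43**, 491 (1984).

[14] R. C. Heitmann and C. Radin, J. Stat. Phys. **22**, 281 (1980).

[15] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).
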